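\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\hk}{\widehat{K}}
\newcommand{\hj}{\widehat{\mathcal{J}}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\codim}{\operatorname{codim}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\title[Local vanishing via Jacobian determinants]{Local vanishing for Mather multiplier ideals via Jacobian determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
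We give a short proof of the local vanishing theorem of Ein, Ishii and Musta\c{t}\u{a} for Mather multiplier ideals on an arbitrary variety. One identity, obtained by linear algebra over the function field, replaces the use of Nash blow-ups, dualizing sheaves and linkage. As an application of the same identity, we prove the restriction and subadditivity theorems without factorizing resolutions, and we remove the Cohen--Macaulay hypothesis from the restriction theorem for proper intersections.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to simplify the proof of the vanishing theorem on which the theory of Mather multiplier ideals rests. These ideals, also called Mather--Jacobian multiplier ideals, were introduced by Ein, Ishii and Musta\c{t}\u{a} \cite{EIM}, and independently by de Fernex and Docampo \cite{dFD}. They make sense on every variety over an algebraically closed field of characteristic zero.

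Let $\fa$ be a nonzero ideal on a variety $X$, and let $f\colon Y\to X$ be a log resolution of $\Jac_X\cdot\fa$, where $\Jac_X$ is the Jacobian ideal. Denote by $J_{Y/X}$ and $Z$ the divisors that these two ideals define on $Y$, and by $\hk_{Y/X}$ the Mather discrepancy divisor (the definitions are recalled in \S 2). The local vanishing theorem \cite[Theorem~3.5]{EIM} asserts that for every real $t\geq 0$,
$$R^if_*\cO_Y(\hk_{Y/X}-J_{Y/X}-\lfloor tZ\rfloor)=0\quad\text{for all } i>0.$$
To put this within reach of Kawamata--Viehweg vanishing, one has to know that $\hk_{Y/X}-J_{Y/X}-K_Y$ is $f$-nef, and this is where the work in \cite{EIM} lies. There, $f$ is factored through the Nash blow-up by a lemma of Lipman \cite{Lip}, and the dualizing sheaf of $X$ is described by linkage with general complete intersections \cite[Proposition~9.1]{EM}. Comparing these descriptions gives a factorization of the Jacobian ideal. One of the factors is then identified with the tautological bundle of the Nash blow-up, and related to $\hk_{Y/X}$ by \cite[Proposition~1.7]{DEI}.

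We keep the final appeal to Kawamata--Viehweg vanishing, and replace everything that precedes it by the following observation. Suppose that $X\subseteq{\mathbf A}^N$ has codimension $c$. Wedging with the differentials of any $c$ equations $g=(g_1,\dots,g_c)$ of $X$ turns a top-degree form $\alpha$ on $Y$ into a rational function $\theta_g(\alpha)$, and
$$\cO_Y(\hk_{Y/X}-J_{Y/X})=\sum_g\theta_g(\omega_Y).$$
The left-hand side is therefore a quotient of a direct sum of copies of $\omega_Y$, which is the positivity that is needed. The complete proof consists of Definition~\ref{theta}, Lemma~\ref{key}, and the paragraph following the statement of Theorem~\ref{vanishing}.

The rest of \S 3 is not needed for the vanishing theorem. We show there that the same formula gives the three restriction theorems and the subadditivity theorem of \cite{EIM} by one residue computation on an ordinary log resolution. The original proofs use factorizing resolutions and the adjunction formulas of Eisenstein \cite{Eis}. No Cohen--Macaulay hypothesis enters our argument, so we also obtain a positive answer to \cite[Question~3.11]{EIM}.

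The maps $\theta_g$ are classical. If $g$ defines a complete intersection $M$ that agrees generically with $X$, then $\theta_g$ comes from the usual map $\Omega_X^{\dim X}\to\omega_M|_X$; see \cite{Pie} and \cite[\S 9]{EM}, and see \cite{Nob} for the connection between Jacobian minors and the Nash blow-up. Our formula may be viewed as an explicit form, on $Y$, of the factorization in \cite[Lemma~3.3]{EIM}. Related factorizations are obtained in \cite[\S 2]{dFD}, \cite[\S 2]{NU} and \cite[\S 2]{Niu}, in each case through dualizing sheaves and linkage. The computation closest to ours is Eisenstein's chain rule \cite[Lemma~4.3]{Eis}, in which the same wedge products are evaluated on an embedded resolution. What we add is the remark that the $\theta_g$, defined at the generic point and applied all together to $\omega_Y$, make the other constructions unnecessary.

\section{A formula for the Mather discrepancy}

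A variety is an integral scheme of finite type over a fixed algebraically closed field $k$ of characteristic zero. A \emph{resolution} of $X$ is a projective birational morphism $f\colon Y\to X$ from a smooth variety. It is a \emph{log resolution} of a nonzero ideal $\fa$ if $\fa\cdot\cO_Y$ is the ideal of a divisor whose union with the exceptional locus is a divisor with simple normal crossings. Recall that if a product of fractional ideals is invertible, then so is each factor. In particular, a log resolution of a product is a log resolution of each factor.

\begin{defn}
Let $X$ be a variety of dimension $n$ and $f\colon Y\to X$ a resolution. The image of $f^*\Omega_X^n\to\omega_Y=\Omega_Y^n$ equals $\fj_f\cdot\omega_Y$ for a unique ideal $\fj_f\subseteq\cO_Y$. The \emph{Jacobian ideal} $\Jac_X$ is the first nonzero Fitting ideal of $\Omega_X$. Whenever the ideals in question are invertible, we write
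$$\fj_f=\cO_Y(-\hk_{Y/X})\qquad\text{and}\qquad\Jac_X\cdot\cO_Y=\cO_Y(-J_{Y/X}).$$
The divisor $\hk_{Y/X}$ is the \emph{Mather discrepancy divisor} of \cite{DEI}.
\end{defn}

In the rest of this section, $X$ is a closed subvariety of dimension $n$ and codimension $c$ in a smooth affine variety $A$ with \emph{coordinates} $x_1,\dots,x_N$, that is, functions whose differentials form a basis of $\Omega_A$. For the vanishing theorem the case $A={\mathbf A}^N$ suffices. Let $G$ be a finite set of generators of the ideal of $X$. The Jacobian matrix of $G$ presents $\Omega_X$, so its $c\times c$ minors generate $\Jac_X$.

At the generic point of $X$ we have $\Omega_{k(X)}=V/C$, where $V=\Omega_A\otimes k(X)$ and $C$ is spanned by the differentials of the functions that vanish on $X$. Since $\Omega_{k(X)}$ has dimension $n$, the space $C$ has dimension $c$.

\begin{defn}\label{theta}
For a tuple $g=(g_1,\dots,g_c)$ of functions on $A$ that vanish on $X$, we define a $k(X)$-linear map $\theta_g\colon\Omega^n_{k(X)}\to k(X)$ by
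$$dg_1\wedge\dots\wedge dg_c\wedge\tilde\alpha=\theta_g(\alpha)\,dx_1\wedge\dots\wedge dx_N,$$
where $\tilde\alpha\in\wedge^nV$ is any lift of $\alpha$. The choice of lift does not matter, since two lifts differ by an element of $C\wedge(\wedge^{n-1}V)$, and $\wedge^{c+1}C=0$.
\end{defn}

For an $n$-element subset $I\subseteq\{1,\dots,N\}$, put $dx_I=\bigwedge_{i\in I}dx_i$. The definition gives
\begin{equation}\label{minor}
\theta_g(dx_I)=\pm\det\left(\partial g_i/\partial x_j\right)_{1\leq i\leq c,\ j\notin I}\big|_X.
\end{equation}
Hence the functions $\theta_g(dx_I)$, for $g\in G^c$ and all $I$, generate $\Jac_X$.

\begin{lem}\label{key}
If $f\colon Y\to X$ is a resolution such that $\Jac_X\cdot\cO_Y$ is invertible, then $\fj_f$ is invertible, and we have an equality of fractional ideals on $Y$
$$\cO_Y(\hk_{Y/X}-J_{Y/X})=\sum_{g\in G^c}\theta_g(\omega_Y).$$
\end{lem}

\begin{proof}
The right-hand side makes sense because $k(Y)=k(X)$. The sheaf $\fj_f\cdot\omega_Y$ is generated by the forms $dx_I$, so by linearity and (\ref{minor}) we have
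$$\fj_f\cdot\sum_g\theta_g(\omega_Y)=\sum_g\theta_g(\fj_f\cdot\omega_Y)=\sum_{g,I}\theta_g(dx_I)\,\cO_Y=\cO_Y(-J_{Y/X}).$$
Thus $\fj_f$ is invertible, and multiplying by its inverse gives the formula.
\end{proof}

\begin{exmp}
Let $X\subset{\mathbf A}^3$ be the curve parametrized by $(\tau^3,\tau^4,\tau^5)$, which is not a local complete intersection, and let $Y=\operatorname{Spec}k[\tau]$. The ideal of $X$ is generated by $y^2-xz$, $yz-x^3$ and $z^2-x^2y$. For the three pairs $g$ of these equations, $\theta_g(dx)$ equals $3\tau^8$, $3\tau^9$ and $3\tau^{10}$. As $dx=3\tau^2d\tau$, the values of $\theta_g(d\tau)$ are $\tau^6$, $\tau^7$ and $\tau^8$. Hence $\cO_Y(\hk_{Y/X}-J_{Y/X})=(\tau^6)$.
\end{exmp}

\section{The vanishing theorem and applications}

The only outside result needed for the main theorem is the Kawamata--Viehweg theorem, in the following form. The usual bigness hypothesis is automatic, since the morphism is birational.

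\begin{thm}[{\cite[Theorem~1-2-3]{KMM}}]\label{KV}
Let $f\colon Y\to X$ be a resolution, and let $M$ be an $f$-nef ${\mathbf Q}$-divisor on $Y$ whose fractional part has simple normal crossing support. Then $R^if_*\cO_Y(K_Y+\lceil M\rceil)=0$ for all $i>0$.
\end{thm}

We treat several ideals at once. The case $r=1$ below is \cite[Theorem~3.5]{EIM}, and the general case is \cite[Remark~3.6]{EIM}. Note that $\hk_{Y/X}$ is defined, by Lemma~\ref{key} applied over an affine cover of $X$.

\begin{thm}[Local vanishing]\label{vanishing}
Let $\fa_1,\dots,\fa_r$ be nonzero ideals on a variety $X$, and let $f\colon Y\to X$ be a log resolution of $\Jac_X\cdot\fa_1\cdots\fa_r$, with $\fa_j\cdot\cO_Y=\cO_Y(-Z_j)$. For all $t_1,\dots,t_r\in{\mathbf R}_{\geq0}$ and all $i>0$, we have
$$R^if_*\cO_Y\bigl(\hk_{Y/X}-J_{Y/X}-\lfloor t_1Z_1+\dots+t_rZ_r\rfloor\bigr)=0.$$
\end{thm}

\begin{proof}
Working locally on $X$, we take $X$ to be closed in ${\mathbf A}^N$. A small increase of the $t_j$ does not change the round-down, so we may also take the $t_j$ to be rational. By Lemma~\ref{key}, the $\theta_g$ define a surjection
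$$\bigoplus_{g\in G^c}\omega_Y\longrightarrow\cO_Y(\hk_{Y/X}-J_{Y/X}).$$
Hence $\cO_Y(P)$ is globally generated, where $P=\hk_{Y/X}-J_{Y/X}-K_Y$. Each $\cO_Y(-Z_j)$ is globally generated too, by the generators of $\fa_j$. Thus $M=P-\sum_jt_jZ_j$ is $f$-nef, and its fractional part is supported on $\sum_jZ_j$, which has simple normal crossings. Since
$$K_Y+\lceil M\rceil=\hk_{Y/X}-J_{Y/X}-\lfloor t_1Z_1+\dots+t_rZ_r\rfloor,$$
the assertion follows from Theorem~\ref{KV}.
\end{proof}

We turn to the applications. We abbreviate a formal product $\fa_1^{t_1}\cdots\fa_r^{t_r}$ by $\fA$, and the real divisor $\sum_jt_jZ_j$ on $Y$ by $Z_Y$. The \emph{Mather multiplier ideal} of $\fA$ is the fractional ideal
$$\hj(X,\fA)=f_*\cO_Y(\hk_{Y/X}-J_{Y/X}-\lfloor Z_Y\rfloor).$$
It is independent of $f$ for the usual reason. If a second log resolution dominates $Y$ through $\pi\colon Y'\to Y$, then $\hk_{Y'/X}=\pi^*\hk_{Y/X}+K_{Y'/Y}$, the divisors $J_{Y/X}$ and $Z_Y$ pull back, and $\pi_*\cO_{Y'}(K_{Y'/Y}-\lfloor\pi^*Z_Y\rfloor)=\cO_Y(-\lfloor Z_Y\rfloor)$ by \cite[Lemma~9.2.19]{Laz}. On the smooth locus of $X$ it is the ordinary multiplier ideal, so its sections can be restricted to any subvariety that meets this locus.

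The next proposition contains both restriction and subadditivity. The divisor $D$ in its proof is modeled on the one that defines Takagi's adjoint ideal \cite{Tak}, and lifting sections by local vanishing is also the strategy of \cite{Eis} and \cite{EIM}.

\begin{prop}\label{extension}
Let $X\subsetneq B$ be closed subvarieties of a smooth affine variety $A$ with coordinates, such that $B$ is smooth at the generic point $\xi$ of $X$. Put $b=\codim(B,A)$ and $e=\codim(X,B)$. Let $G$ and $S$ be finite sets of functions on $A$ such that $G$ generates the ideal of $B$, and $G\cup S$ that of $X$. Let $\fA$ be a formal product of ideals on $B$ whose restrictions to $X$ are nonzero, and let $f\colon Y\to X$ be a log resolution of the product of these restrictions. Then every global section $u$ of
$$\cL=\sum_{g\in G^b,\ h\in S^e}\theta_{(g,h)}\bigl(\omega_Y(-\lfloor Z_Y\rfloor)\bigr)$$
is the restriction to $X$ of a global section of $\hj(B,\fA)$.
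\end{prop}

\begin{proof}
Let $\fh=S\cdot\cO_B$ be the ideal of $X$ in $B$. Take a log resolution $\mu\colon W\to B$ of the product of $\Jac_B$, $\fh$ and the ideals in $\fA$, and write $\fh\cdot\cO_W=\cO_W(-F)$. It factors through the blow-up of $\fh$, which near $\xi$ is the blow-up of a smooth variety along a smooth center. Let $T\subset W$ be the strict transform of the component of the exceptional divisor of this blow-up that dominates $X$. Its coefficient is $1$ in $F$, is $e-1$ in $\hk_{W/B}$, and is $0$ in $J_{W/B}$ and $Z_W$. In particular, $T$ is smooth, and it does not appear in
$$D=\hk_{W/B}-J_{W/B}-\lfloor Z_W\rfloor-eF+T.$$
Theorem~\ref{vanishing} for $\fA\cdot\fh^e$ gives $H^1(W,\cO_W(D-T))=0$. Hence restriction of rational functions maps $H^0(W,\cO_W(D))$ onto $H^0(T,\cO_T(D|_T))$. As $T\leq eF$, the first space consists of sections of $\hj(B,\fA)$. It is thus enough to show that $u\in k(X)\subseteq k(T)$ lies in $\cO_T(D|_T)_z$ for every codimension one point $z$ of $T$.

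The dominant rational map $p\colon T\dashrightarrow Y$ is defined at $z$, since $f$ is proper. Writing $u\in\cL_{p(z)}$ as a sum, we reduce to the case $u=\theta_{(g,h)}(\alpha)$ with $\alpha\in\omega_Y(-\lfloor Z_Y\rfloor)_{p(z)}$. Let $n=\dim X$, lift $\alpha$ to $\tilde\alpha\in\Omega^n_{B,\xi}$, and put $\beta=dh_1\wedge\dots\wedge dh_e\wedge\tilde\alpha$. By Definition~\ref{theta}, the rational function $\theta_g(\beta)$ on $B$ is regular at $\xi$ and restricts to $u$.

Let $\phi$ be a local equation of $F$ at $z$, and write $h_i=\phi w_i$ with $w_i\in\cO_{W,z}$. Since $dh_i/\phi=dw_i+w_i\,d\phi/\phi$, we have
$$\frac{\beta}{\phi^e}=\Bigl(dw_1\wedge\dots\wedge dw_e+\frac{d\phi}{\phi}\wedge\eta\Bigr)\wedge\mu^*\tilde\alpha$$
for an $(e-1)$-form $\eta$ regular at $z$. Hence $\beta/\phi^e$ has at most a simple pole along $T$, with residue $\gamma=\eta|_T\wedge p^*\alpha$. We claim that
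\begin{equation}\label{claim}
\gamma\in\omega_T\bigl(-\lfloor Z_W\rfloor|_T\bigr)_z.
\end{equation}

Let $v$ denote the order of vanishing at $z$ on $T$. Choose coordinates $y_1,\dots,y_n$ near $p(z)$ in which $Z_Y=\sum_ia_i\operatorname{div}(y_i)$, and put $m_i=v(p^*y_i)\geq0$. As $\mu|_T=f\circ p$, the coefficient of $Z_W|_T$ at $z$ is $\lambda=\sum_ia_im_i$, and it suffices to show that $v(\gamma)\geq\lfloor\lambda\rfloor$. This is clear if $\lambda=0$, since $\gamma$ is regular at $z$. Otherwise some $m_i$ is positive. Now $\alpha$ is a multiple of $\prod_iy_i^{\lfloor a_i\rfloor+1}\cdot\bigwedge_i(dy_i/y_i)$, and the pull-back of $\bigwedge_i(dy_i/y_i)$ has at most a simple pole at $z$. Therefore
$$v(\gamma)\geq\sum_i(\lfloor a_i\rfloor+1)m_i-1>\lambda-1,$$
which proves (\ref{claim}).

By (\ref{claim}) and the surjectivity of the residue map $\omega_W(T)\to\omega_T$, the form $\gamma$ is also the residue of some $\beta'\in\omega_W(T-\lfloor Z_W\rfloor)_z$. Lemma~\ref{key} for $B$ gives $\phi^e\theta_g(\beta')\in\cO_W(D)_z$. The form $\beta/\phi^e-\beta'$ has no pole along $T$, so by the same lemma $\theta_g(\beta)-\phi^e\theta_g(\beta')$ vanishes along $T$. We conclude that $u=(\phi^e\theta_g(\beta'))|_T$ lies in $\cO_T(D|_T)_z$.
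\end{proof}

The following statement includes Proposition~2.13, Theorem~3.9 and Corollary~3.10 of \cite{EIM}. In the last of these, $B$ and $H$ are assumed to be Cohen--Macaulay.

\begin{thm}[Restriction]\label{restriction}
Let $B$ and $H$ be closed subvarieties of a smooth variety $A$, such that the scheme $X=B\cap H$ is a variety of dimension $\dim B+\dim H-\dim A$. Then $X$ meets the smooth locus of $B$, and for every ideal $\fa$ on $B$ with $\fa\cdot\cO_X\neq0$ and every $t\in{\mathbf R}_{\geq0}$ we have
$$\hj\bigl(X,(\fa\cdot\cO_X)^t\bigr)\subseteq\hj(B,\fa^t)\cdot\cO_X.$$
\end{thm}

\begin{proof}
We may assume that $A$ is affine with coordinates, and that $H\neq A$. Let $G$ and $S$ be finite sets of generators of the ideals of $B$ and $H$, and let $b$ and $e$ be the codimensions of $B$ and $H$. At the generic point $\xi$ of $X$, the Jacobian matrices of $G$ and $S$ have ranks at most $b$ and $e$, while that of $G\cup S$ has rank $b+e$. Both bounds are therefore attained, so $B$ is smooth at $\xi$. Moreover, any $b+e$ elements of $G\cup S$ with independent differentials at $\xi$ consist of $b$ elements of $G$ and $e$ elements of $S$. On a log resolution $Y$ of $\Jac_X\cdot(\fa\cdot\cO_X)$, Lemma~\ref{key} now identifies the sheaf $\cL$ of Proposition~\ref{extension}, for $\fA=\fa^t$, with $\cO_Y(\hk_{Y/X}-J_{Y/X}-\lfloor Z_Y\rfloor)$. The proposition gives the inclusion.
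\end{proof}

\begin{cor}\label{ideal}
On every variety $X$ we have $\hj(X,\fA)\subseteq\cO_X$.
\end{cor}

\begin{proof}
Locally, embed $X$ in $A={\mathbf A}^N$. Theorem~\ref{restriction} with $B=A$ and $H=X$ gives $\hj(X,\fA)\subseteq\hj(X,\cO_X)\subseteq\hj(A,\cO_A)\cdot\cO_X=\cO_X$.
\end{proof}

For subadditivity \cite[Theorem~3.14]{EIM} we restrict to the diagonal, following Demailly, Ein and Lazarsfeld \cite{DEL}.

\begin{thm}[Subadditivity]
For nonzero ideals $\fa$, $\fb$ on a variety $X$ and $s,t\in{\mathbf R}_{\geq0}$, we have
$$\hj(X,\Jac_X\cdot\fa^s\fb^t)\subseteq\hj(X,\fa^s)\cdot\hj(X,\fb^t).$$
\end{thm}

\begin{proof}
We may assume that $X$ is closed in ${\mathbf A}^N$, of dimension $n\geq1$ and codimension $c$, with ideal generated by a finite set $G$. Let $Y\to X$ be a log resolution of $\Jac_X\cdot\fa\cdot\fb$. Identify $X$ with the diagonal of $B=X\times X\subseteq{\mathbf A}^{2N}$, and denote the coordinates by $x,x'$. We apply Proposition~\ref{extension} with the two copies of $G$ as equations of $B$, with $S=\{x_i-x'_i\mid 1\leq i\leq N\}$, and with $\fA=(\mathrm{pr}_1^*\fa)^s(\mathrm{pr}_2^*\fb)^t$.

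Given $g,g'\in G^c$ and an $n$-element set $I$, we lift $\alpha\in\Omega^n_{k(X)}$ using only the $dx'_i$, and find
$$\theta_{(g(x),\,g'(x'),\,(x_i-x'_i)_{i\in I})}(\alpha)=\pm\,\theta_g(dx_I)\,\theta_{g'}(\alpha).$$
By (\ref{minor}) and Lemma~\ref{key}, the sheaf $\cL$ contains $\cO_Y(\hk_{Y/X}-2J_{Y/X}-\lfloor Z_Y\rfloor)$. Hence $\hj(X,\Jac_X\cdot\fa^s\fb^t)\subseteq\hj(B,\fA)\cdot\cO_X$.

On the log resolution $Y\times Y$ of $B$, each of the three divisors in the definition of $\hj(B,\fA)$ is the sum of the pull-backs of the corresponding divisors for $\fa^s$ and $\fb^t$ on the two factors. The K\"unneth formula gives $\hj(B,\fA)=\hj(X,\fa^s)\otimes_k\hj(X,\fb^t)$ on global sections, and this restricts on the diagonal to $\hj(X,\fa^s)\cdot\hj(X,\fb^t)$.
\end{proof}

\begin{rem}
The Skoda, Brian\c{c}on--Skoda and summation theorems \cite[3.15--3.17]{EIM} are deduced in that paper from the statements of Theorem~\ref{vanishing} and Corollary~\ref{ideal}, by the arguments used on smooth varieties. We have nothing to change in those deductions.
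\end{rem}

\end{document}
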